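\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Or}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\pdmr}{\mathfrak{pdmr}}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\begin{document}
\title[Polar solutions to the double shuffle equations]{A short proof of Brown's theorem on polar solutions to the double shuffle equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown wrote down sequences of rational functions $\psi_{2n+1}$, for $n\geq 1$, and $\psi_{-1}$, and proved that they solve the double shuffle equations modulo products in every depth. We give a short, self-contained proof. It takes place in a finite-dimensional algebra of words, where the stuffle equations all come from one group-like element and its logarithmic derivatives. The same argument shows that the logarithm of a single triangular matrix is a generating series of explicit solutions in all odd weights $\geq -1$, with constant term $\psi_{-1}$.
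\end{abstract}
\maketitle

\section{Introduction}

\subsection{Polar solutions}
The double shuffle equations modulo products are linear functional equations for a sequence of functions $F^{(d)}(x_1,\ldots,x_d)$, $d\geq1$. They come from the two ways of multiplying multiple zeta values. Polynomial solutions are hard to write down, but Brown \cite{B} found closed formulae for solutions with poles along $x_i=0$ and $x_i=x_j$. The space of solutions with such poles is denoted by $\pdmr$. His main result is the following \cite[Theorems 1.1, 1.2, 10.2 and 10.8]{B}. The formulae are recalled in \S\ref{sectElements}.

\begin{thm}[Brown]\label{thmBrown}
The explicit elements $\psi_{2n+1}$ of weight $2n+1$, for $n\geq1$, and $\psi_{-1}$ of weight $-1$, belong to $\pdmr$.
\end{thm}

Most of the work in \cite{B} goes into the stuffle equations. We replace it by two observations.
\begin{enumerate}
\item The element $A(t)=1-\sum_i e_i/(x_i-t)$ is group-like, by one partial fraction identity. Hence its two logarithmic derivatives are primitive, and so are the coefficients $a_i$, $b_i$ of their double poles. The element $\psi_{2n+1}$ is obtained from these by brackets and conjugation by $A(0)$.
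\item The element $\psi_{-1}$ is the logarithm of a triangular matrix $\alpha$, up to a simple factor. Its definition expands this in powers of $\alpha-1$. We expand in powers of $1-\alpha^{-1}$ instead, which produces monomials in the $b_i$. Apart from the coefficients $1/r$ of the logarithm, the result is the value at $t=0$ of a logarithmic derivative of $A$.
\end{enumerate}

\subsection{One formula for all odd weights}
In (2), the coefficient $1/r$ may be replaced by any symmetric function of $r$ variables. This leads to a family of solutions which appears to be new. Put $x_0=0$, let $X=\mathrm{diag}(x_0,x_1,\ldots)$, and let $\alpha$ be the upper triangular matrix with entries $\alpha_{ij}=\prod_{i<k\leq j}(x_k-x_i)^{-1}$.

\begin{thm}\label{thmOmega}
Define a power series $\Omega$ in $s$ by
\begin{equation}\label{Omegadef}
\Omega^{(d)}=\frac{1}{x_d}\,\big(\log (e^{sX}\alpha)\big)_{0,d}\qquad (d\geq 1).
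\end{equation}
All its coefficients belong to $\pdmr$. The constant term is $\psi_{-1}$. For $n\geq -1$, the coefficient of $s^{2n+2}$ has weight $2n+1$, and its depth one component is a non-zero multiple of $x_1^{2n}$.
\end{thm}

Thus the existence of explicit solutions in all these weights follows from the argument for $\psi_{-1}$ alone. We do not assert that the coefficients of $\Omega$ are multiples of the $\psi_{2n+1}$, and we prove theorem \ref{thmBrown} for Brown's own elements.

The proofs occupy \S\S\ref{sectPrelim}--\ref{sectShuffle}. That of theorem \ref{thmBrown} quotes nothing, and that of theorem \ref{thmOmega} quotes only the Baker--Campbell--Hausdorff theorem. As a complement, \S\ref{sectZero} treats Brown's weight zero element $\psi_0$ by the same method.

\subsection{Relation to earlier work}
The proof in \cite[\S\S16--18]{B} first builds two Hopf algebras of rational functions, and transfers their axioms from the polynomial case by a density argument. For $\psi_{2n+1}$, it obtains the basic stuffle solutions by induction on the stuffle recursion, and a conjugating element by exponentiating another family of solutions. For $\psi_{-1}$, it also uses Lie projectors, a lifting theorem, a residue calculation, and a telescoping identity between sums over trees. None of these steps is needed here.

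We do keep several things from \cite{B}. The grouping of terms in (\ref{psistuffle}) and (\ref{psishuffle}) is Brown's \cite[\S17.4, \S18.4]{B}, and the $a_i$ are a universal form of the solutions in his Lemma 17.3. The shuffle equations for $\psi_{-1}$ are proved, as he proves them, by taking the logarithm of a group-like element.

The element $A(t)$ is a polar form of the generating series of non-commutative complete symmetric functions, whose logarithmic derivative is well known to be primitive \cite{G}. The algebras of \S\ref{sectPrelim} are finite versions of Ecalle's moulds and of dimoulds \cite{S,Ko}. The element $G$ of \S\ref{sectShuffle} is Ecalle's $\mathsf{paj}$, and the uniqueness argument applied to it is standard in mould calculus. The map $\theta$ of \S\ref{sectLog} is, up to reversal of words, Ecalle's $\mathsf{ganit}(\mathsf{pic})$, so lemma \ref{lemtheta} is a known statement \cite{E,Ko}, of which we give a short proof.

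Furusho, Hirose and Komiyama \cite{FHK} identified $\psi_{2n+1}$ with a value of Ecalle's singulator. Formula (\ref{psidef}) with general $f$ is Ecalle's formula for that operator \cite[\S5.4]{E}, with the signs of \cite{FHK}. Other solutions in all odd weights come from the lifting maps of Ecalle and of Brown. These are defined recursively and are justified by flexion theory \cite{MT,Ka}.

\bigskip
\begin{center}\bf I. Preliminaries\end{center}

\section{The double shuffle equations modulo products}

Throughout, $x_0=0$ and $u_i=x_i-x_{i-1}$. Let
$$\Or_d=\Q\big[x_1,\ldots,x_d,\ (x_j-x_i)^{-1} : 0\leq i<j\leq d\big],\qquad \Or=\prod_{d\geq1}\Or_d\ .$$
An element $F=(F^{(d)})$ of $\Or$ has \emph{weight} $k$ if each $F^{(d)}$ is homogeneous of degree $k-d$.

A \emph{word} will always mean a word in letters $e_1,e_2,\ldots$ in which no letter is repeated. The empty word is $1$. The shuffle and stuffle products of two words with no common letter are defined by the rule that $1$ is neutral, and by
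\begin{align}
e_iv\sha e_jw&=e_i(v\sha e_jw)+e_j(e_iv\sha w)\ ,\label{shuffle}\\
e_iv* e_jw&=e_i(v* e_jw)+e_j(e_iv* w)+\frac{e_i-e_j}{x_i-x_j}\,(v*w)\ .\label{stuffle}
\end{align}
For $F\in\Or$ and $w=e_{i_1}\cdots e_{i_d}$, set
$$F(w)=F^{(d)}(x_{i_1},\ldots,x_{i_d}),\qquad F^\sharp(w)=F^{(d)}(u_{i_1},u_{i_1}+u_{i_2},\ldots,u_{i_1}+\cdots+u_{i_d}),$$
and extend linearly over the field of rational functions.

\begin{defn}
The space $\pdmr$ consists of those $F\in\Or$ which satisfy the \emph{shuffle equations} $F^\sharp(v\sha w)=0$ and the \emph{stuffle equations} $F(v*w)=0$ for all non-empty words $v,w$ with no common letter.
\end{defn}

This is \cite[Definition 9.1]{B}. We have only renamed the independent variables in the shuffle equations from $x_i$ to $u_i$, so that
\begin{equation}\label{standardword}
F(e_1\cdots e_d)=F^\sharp(e_1\cdots e_d)=F^{(d)}(x_1,\ldots,x_d)\ .
\end{equation}
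For example, the stuffle equation in depth two is
\begin{equation}\label{depthtwo}
F^{(2)}(x_1,x_2)+F^{(2)}(x_2,x_1)+\frac{F^{(1)}(x_1)-F^{(1)}(x_2)}{x_1-x_2}=0\ .
\end{equation}
In \cite{MT}, $F^{(1)}$ is also required to be even. This is automatic in odd weight.

\bigskip
\begin{center}\bf II. Solutions with poles\end{center}

\section{The special elements}\label{sectElements}

\subsection{Two triangular matrices}
Our matrices are upper triangular, with rows and columns numbered from $0$. They can therefore be truncated to any finite size. Define $\alpha$ and $\beta$ by
$$\alpha_{ij}=\prod_{i<k\leq j}\frac{1}{x_k-x_i}\ ,\qquad \beta_{ij}=\prod_{i\leq k<j}\frac{1}{x_k-x_j}\qquad (i\leq j).$$
Their diagonal entries are $1$, and for $i<j$ we have
\begin{equation}\label{recursion}
(x_j-x_i)\,\alpha_{ij}=\alpha_{i,j-1}\ ,\qquad (x_j-x_i)\,\beta_{ij}=-\beta_{i+1,j}\ .
\end{equation}
Let $J$ be the matrix with entries $J_{i-1,i}=1$ and zeros elsewhere. Then (\ref{recursion}) says that $[\alpha,X]=\alpha J$ and $[\beta,X]=-J\beta$. So $\alpha\beta$ commutes with $X$ and is diagonal, which gives
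\begin{equation}\label{inverse}
\beta=\alpha^{-1}\ .
\end{equation}

\subsection{The elements $\psi_{2n+1}$}

\begin{defn}
Let $f\in\Q[x,x^{-1}]$. Let $h$ be the strictly upper triangular matrix with entries
$$h_{kl}=f(x_k-x_l)\sum_{k<i\leq l}\alpha_{k,i-1}\,\beta_{i,l}\qquad (k<l).$$
Define $\psi_f\in\Or$ by
\begin{equation}\label{psidef}
2\,\psi_f^{(d)}=\sum_{i=1}^d f(x_i-x_{i-1})\,\beta_{0,i-1}\,\alpha_{i,d}\ +\ h_{0,d}\ +\ \frac{h_{1,d}}{x_d}\ -\ \frac{h_{0,d-1}}{x_d}\ .
\end{equation}
For $f=x^{2n}$, this is Brown's element $\psi_{2n+1}$, of weight $2n+1$.
\end{defn}

\begin{thm}\label{thmpsi}
For every $f\in\Q[x,x^{-1}]$, we have $\psi_f\in\pdmr$.
\end{thm}

The first components are $\psi^{(1)}_{2n+1}=x_1^{2n}$ and
\begin{equation}\label{psitwo}
2\,\psi^{(2)}_{2n+1}=\frac{x_2^{2n}-(x_1-x_2)^{2n}}{x_1}+\frac{(x_1-x_2)^{2n}-x_1^{2n}}{x_2}+\frac{x_2^{2n}-x_1^{2n}}{x_1-x_2}\ .
\end{equation}

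\begin{rem}
The four terms of (\ref{psidef}) are the four sums in \cite[Definition 10.1]{B}, in the same order. The third is printed there with a factor $x_0-x_d$ in place of $x_d$. This is a misprint. The depth two formula displayed in \cite[\S10.1]{B} is (\ref{psitwo}), whereas the printed sign would change $\psi_{2n+1}^{(2)}$ by $-(x_1-x_2)^{2n}/x_2$ and violate (\ref{depthtwo}).
\end{rem}

\subsection{The element $\psi_{-1}$ and the series $\Omega$}
A \emph{chain} is a sequence $0=i_0<i_1<\cdots<i_r=d$. Chains correspond to the vines of height $r$ with $d$ grapes in \cite[\S10.2]{B}, and \cite[Definition 10.7]{B} reads
$$\psi_{-1}^{(d)}=\frac{1}{x_d}\sum_{\text{chains}}\frac{(-1)^{r+1}}{r}\,\alpha_{i_0i_1}\cdots\alpha_{i_{r-1}i_r}=\frac{(\log\alpha)_{0,d}}{x_d}\ .$$
This is the value of (\ref{Omegadef}) at $s=0$.

The logarithm in (\ref{Omegadef}) converges $s$-adically, because any truncation of $e^{sX}\alpha-1$ is nilpotent modulo $s$. Thus $\Omega^{(d)}\in\Or_d[[s]]$. If $s$ is given degree $-1$, the $(i,j)$ entries of $e^{sX}\alpha$ and of its logarithm have degree $i-j$. So the coefficient of $s^m$ in $\Omega$ has weight $m-1$. The logarithm of a $2\times2$ triangular matrix gives
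$$\Omega^{(1)}=\frac{s}{x_1(e^{sx_1}-1)}=\sum_{m\geq0}\frac{B_m}{m!}\,x_1^{m-2}s^m\ ,$$
and the Bernoulli number $B_m$ is non-zero for even $m$.

To prove theorems \ref{thmBrown}, \ref{thmOmega} and \ref{thmpsi}, it remains to show that $\psi_f$ and $\Omega$ satisfy the stuffle and shuffle equations.

\bigskip
\begin{center}\bf III. Proofs\end{center}

\section{Preliminary remarks}\label{sectPrelim}

\subsection{The algebra of words}
Fix $N\geq1$, and let $K=\Q(x_1,\ldots,x_N)=\Q(u_1,\ldots,u_N)$. We extend scalars to $K(t)$ or $K[[s]]$ when needed.

Let $\W$ be the $K$-algebra whose basis is the set of words in $e_1,\ldots,e_N$. The product of two words is their concatenation, or zero if they share a letter. Let $\W_2$ be the quotient of $\W\otimes_K\W$ by the ideal spanned by the $v\otimes w$ for which $v,w$ share a letter. In both algebras, elements without constant term are nilpotent. Put
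$$\Delta_{\sha}e_i=e_i\otimes1+1\otimes e_i\ ,\qquad \Delta_*e_i=e_i\otimes1+1\otimes e_i+\sum_{j\neq i}\frac{e_i\otimes e_j+e_j\otimes e_i}{x_i-x_j}\ .$$
Every term contains the letter $e_i$, so these formulae define algebra homomorphisms $\W\to\W_2$. Let $\Delta$ be either one. An element $z$ is \emph{primitive} if $\Delta z=z\otimes1+1\otimes z$. An element $g$ with constant term $1$ is \emph{group-like} if $\Delta g=g\otimes g$.

To $F\in\Or$ we attach two elements of $\W$:
$$F_*=\sum_{w\neq1}F(w)\,w\ ,\qquad F_{\sha}=\sum_{w\neq1}F^\sharp(w)\,w\ .$$

\begin{lem}\label{lemdual}
$F$ satisfies the stuffle equations if and only if $F_*$ is $\Delta_*$-primitive for all $N$. It satisfies the shuffle equations if and only if $F_{\sha}$ is $\Delta_{\sha}$-primitive for all $N$.
\end{lem}

\begin{proof}
We claim that, for any word $y$, the coefficient of $v\otimes w$ in $\Delta_*y$ equals the coefficient of $y$ in $v*w$. This is clear if one of the three words is empty. Otherwise, let $v,w,y$ begin with $e_i,e_j,e_k$. The only terms of $\Delta_*e_k$ which contribute are $e_i\otimes1$, $1\otimes e_j$ and $e_i\otimes e_j$. Their coefficients are $\delta_{ik}$, $\delta_{jk}$ and $(\delta_{ik}-\delta_{jk})/(x_i-x_j)$. These match the three terms of (\ref{stuffle}), so the claim follows by induction on the length of $y$.

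Thus $F(v*w)$ is the coefficient of $v\otimes w$ in $\Delta_*F_*$. The shuffle case is the same, without the third term.
\end{proof}

\subsection{Three rules}\label{sectRules}
\begin{enumerate}
\item[(a)] If $z,z'$ are primitive and $g$ is group-like, then $[z,z']$, $gzg^{-1}$, $g^{-1}zg$ and $\log g$ are primitive. If $g$ depends on $t$, then so are $\frac{dg}{dt}g^{-1}$ and $g^{-1}\frac{dg}{dt}$. To see this, apply $\Delta$ and use the fact that $\W\otimes1$ commutes with $1\otimes\W$.
\item[(b)] A \emph{rescaling} is a linear map which multiplies each non-empty word by a scalar depending only on its set of letters. Rescalings preserve $\Delta_{\sha}$-primitive elements, since every term of $\Delta_{\sha}w$ has the same letters as $w$.
\item[(c)] The element $F_*$ is invariant under permutations of the pairs $(e_i,x_i)$. By (\ref{standardword}), it is the only invariant element without constant term in which $e_1\cdots e_d$ has coefficient $F^{(d)}$ for all $d\leq N$. The same holds for $F_{\sha}$, with the pairs $(e_i,u_i)$.
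\end{enumerate}

\section{Proofs of the stuffle equations}\label{sectStuffle}

In this section, the coproduct is $\Delta_*$ unless stated otherwise.

\subsection{A group-like element and its logarithmic derivatives}

\begin{lem}
The element $A(t)=1-\sum_i e_i/(x_i-t)$ is group-like.
\end{lem}

\begin{proof}
Only the coefficients of $e_i\otimes e_j$, for $i\neq j$, need to be compared. In $\Delta_*A$ and in $A\otimes A$, they are the two sides of
\[-\frac{1}{x_i-x_j}\Big(\frac{1}{x_i-t}-\frac{1}{x_j-t}\Big)=\frac{1}{(x_i-t)(x_j-t)}\ .\qedhere\]
\end{proof}

By the geometric series, $e_{i_1}\cdots e_{i_d}$ has coefficient $\prod_k(x_{i_k}-t)^{-1}$ in $A^{-1}$. Rule (a) therefore gives two primitive elements
\begin{align}
-A'A^{-1}&=\sum\frac{e_{i_1}\cdots e_{i_d}}{(x_{i_1}-t)^2(x_{i_2}-t)\cdots(x_{i_d}-t)}\ ,\label{rightlog}\\
-A^{-1}A'&=\sum\frac{e_{i_1}\cdots e_{i_d}}{(x_{i_1}-t)\cdots(x_{i_{d-1}}-t)(x_{i_d}-t)^2}\ ,\label{leftlog}
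\end{align}
where the sums are over non-empty words. Multiply them by $(x_i-t)^2$ and set $t=x_i$. This yields primitive elements $a_i$ and $b_i$ of $\W$, respectively. Only words beginning with $e_i$ survive in $a_i$, and only words ending with $e_i$ survive in $b_i$. For $1\leq k\leq l$,
\begin{equation}\label{abcoeff}
e_ke_{k+1}\cdots e_l\ \text{ has coefficient }\ \delta_{ik}\,\alpha_{kl}\ \text{ in } a_i\ ,\ \text{ and }\ \delta_{il}\,\beta_{kl}\ \text{ in } b_i\ .
\end{equation}

\subsection{The elements $\psi_f$}

\begin{prop}
The element $(\psi_f)_*$ is primitive. In fact,
\begin{equation}\label{psistuffle}
2\,(\psi_f)_*=\sum_i f(x_i)\,a_i+\sum_j f(-x_j)\,A(0)^{-1}b_jA(0)+\sum_{i\neq j}\frac{f(x_i-x_j)}{x_j}\,[a_i,b_j]\ .
\end{equation}
\end{prop}

\begin{proof}
The right-hand side is primitive by (a). By (c), it suffices to compare its coefficient of $e_1\cdots e_d$ with (\ref{psidef}). We read this off from (\ref{abcoeff}).

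The first sum gives $f(x_1)\alpha_{1,d}$, which is the term $i=1$ of the sum in (\ref{psidef}). The products $-b_ja_i$ contribute only for $j=i-1$. They give the terms $i=2,\ldots,d$ of that sum, because $-\beta_{1,i-1}/x_{i-1}=\beta_{0,i-1}$. The products $a_ib_j$ contribute only for $(i,j)=(1,d)$, and give $h_{1,d}/x_d$.

Finally, $e_1\cdots e_k$ has coefficient $\alpha_{0,k}$ in $A(0)^{-1}$, and hence coefficient $h_{0,k}$ in $\sum_jf(-x_j)A(0)^{-1}b_j$. Multiplying on the right by $A(0)=1-\sum_ie_i/x_i$ gives the remaining terms $h_{0,d}-h_{0,d-1}/x_d$.
\end{proof}

\subsection{The element $\psi_{-1}$ and the series $\Omega$}\label{sectLog}
The element $b_i$ is $e_i$ plus a combination of longer words containing $e_i$. Hence $e_i\mapsto b_i$ defines an algebra automorphism $\theta$ of $\W$, and $\theta\otimes\theta$ induces an automorphism of $\W_2$.

\begin{lem}\label{lemtheta}
An element $z$ is $\Delta_{\sha}$-primitive if and only if $\theta(z)$ is $\Delta_*$-primitive.
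\end{lem}

\begin{proof}
Since $b_i$ is primitive, the homomorphisms $\Delta_*\theta$ and $(\theta\otimes\theta)\Delta_{\sha}$ agree on the generators $e_i$.
\end{proof}

Let $U=1-\beta$. It is strictly upper triangular. By (\ref{recursion}) and (\ref{inverse}),
\begin{equation}\label{Ufacts}
U_{ij}=\frac{\beta_{i+1,j}}{x_j-x_i}\quad(i<j)\ ,\qquad \alpha=(1-U)^{-1}\ .
\end{equation}

\begin{prop}\label{proplambda}
For each $r\geq1$, let $\lambda_r\in\Q[x_1,\ldots,x_r][[s]]$ be symmetric in $x_1,\ldots,x_r$. Then the following sequence satisfies the stuffle equations:
\begin{equation}\label{Flambda}
F_\lambda^{(d)}=\frac{1}{x_d}\sum_{\text{\rm chains}}\lambda_r(x_{i_1},\ldots,x_{i_r})\,U_{i_0i_1}\cdots U_{i_{r-1}i_r}\ .
\end{equation}
\end{prop}

\begin{proof}
Consider the following sum over all non-empty words:
$$c_\lambda=\sum\frac{\lambda_r(x_{i_1},\ldots,x_{i_r})}{x_{i_1}(x_{i_2}-x_{i_1})\cdots(x_{i_r}-x_{i_{r-1}})\,x_{i_r}}\ e_{i_1}\cdots e_{i_r}\ .$$
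By (\ref{abcoeff}), the word $e_1\cdots e_d$ occurs in $b_{i_1}\cdots b_{i_r}$ only if $0,i_1,\ldots,i_r$ is a chain ending at $d$. Its coefficient is then $\prod_k\beta_{i_{k-1}+1,i_k}$. So (\ref{Ufacts}) and (c) give $(F_\lambda)_*=\theta(c_\lambda)$.

First take every $\lambda_r$ equal to $1$. Then
$$F_1^{(d)}=\frac{(U+U^2+\cdots)_{0,d}}{x_d}=\frac{\alpha_{0,d}}{x_d}=\frac{1}{x_1\cdots x_{d-1}\,x_d^2}\ .$$
Thus $\theta(c_1)$ is the value of (\ref{leftlog}) at $t=0$, which is primitive. By lemma \ref{lemtheta}, $c_1$ is $\Delta_{\sha}$-primitive. In general $c_\lambda$ is a rescaling of $c_1$, so it is $\Delta_{\sha}$-primitive by (b). By the lemma again, $\theta(c_\lambda)$ is primitive.
\end{proof}

Since $\log\alpha=\sum_{r\geq1}U^r/r$, the choice $\lambda_r=1/r$ gives $F_\lambda=\psi_{-1}$. This proves the stuffle equations for $\psi_{-1}$.

For $\Omega$, put $q_i=e^{-sx_i}$ and $M=1-\beta e^{-sX}$, so that $\log(e^{sX}\alpha)=\sum_{n\geq1}M^n/n$. We have $M_{ij}=U_{ij}q_j$ for $i<j$, and $M_{ii}=1-q_i$. In particular $M_{00}=0$. The entry $(M^n)_{0,d}$ is a sum over weakly increasing paths from $0$ to $d$. Such a path follows a chain, and pauses $m_k\geq0$ times at $i_k$. Collecting the paths with the same chain gives $\Omega=F_\lambda$, where
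$$\lambda_r(x_1,\ldots,x_r)=q_1\cdots q_r\sum_{m_1,\ldots,m_r\geq0}\frac{(1-q_1)^{m_1}\cdots(1-q_r)^{m_r}}{r+m_1+\cdots+m_r}\ .$$
This is symmetric, so $\Omega$ satisfies the stuffle equations.

\section{Proofs of the shuffle equations}\label{sectShuffle}

In this section, the coproduct is $\Delta_{\sha}$, and `invariant' refers to permutations of the pairs $(e_i,u_i)$.

\subsection{A second group-like element}
Let $D$ multiply each basis element of $\W$, or of $\W_2$, by the sum of the $u_i$ over its letters $e_i$. It is a derivation, it commutes with $\Delta_{\sha}$, and it is invertible on elements without constant term. Hence, if $y$ has no constant term, the equation $Dg=gy$ has a unique solution $g$ with constant term $1$, by induction on length. This holds in both algebras.

Let $Y=\sum_ie_i$, which is primitive, and let $G$ be the solution of $DG=GY$. By uniqueness, $G$ is invariant. It is also group-like, since $\Delta_{\sha}G$ and $G\otimes G$ both solve $Dg=g\,(Y\otimes1+1\otimes Y)$.

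To read off coefficients, let $\rho$ be the representation of $\W$ which sends $e_i$ to the matrix unit in position $(i-1,i)$. Then $\rho(z)_{kl}$ is the coefficient of $e_{k+1}\cdots e_l$ in $z$. The operator $D$ multiplies this word by $x_l-x_k$, so $\rho(Dz)=[\rho(z),X]$. Also $\rho(Y)=J$. Therefore $\rho(G)$ satisfies the first recursion in (\ref{recursion}), and
$$\rho(G)=\alpha\ ,\qquad \rho(G^{-1})=\beta\ .$$

\subsection{The elements $\psi_f$}

\begin{prop}
The element $(\psi_f)_{\sha}$ is primitive. In fact,
\begin{equation}\label{psishuffle}
2\,(\psi_f)_{\sha}=G^{-1}\big(f(D)Y\big)G+H+D^{-1}[Y,H]\ ,\quad\text{where } H=f(-D)\big(GYG^{-1}\big).
\end{equation}
\end{prop}

\begin{proof}
The operators $f(\pm D)$ and $D^{-1}$ are rescalings. So the right-hand side is primitive by (a) and (b), and it is invariant. By (c), it suffices to apply $\rho$ and compute the $(0,d)$ entry. The first term gives $\sum_i\beta_{0,i-1}f(u_i)\alpha_{i,d}$. For $k<l$ we have $\rho(H)_{kl}=f(x_k-x_l)(\alpha J\beta)_{kl}$, so $\rho(H)=h$. The other two terms thus give $h_{0,d}$ and $[J,h]_{0,d}/x_d=(h_{1,d}-h_{0,d-1})/x_d$. The total is (\ref{psidef}).
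\end{proof}

\subsection{The element $\psi_{-1}$ and the series $\Omega$}
By (c), we have $(\psi_{-1})_{\sha}=D^{-1}\log G$, which is primitive by (a) and (b). Together with lemma \ref{lemdual} and \S\ref{sectStuffle}, this proves theorems \ref{thmpsi} and \ref{thmBrown}.

For $\Omega$, let $\mathfrak g$ be the Lie algebra over $\Q$ of invariant primitive elements of $\W$. It contains $\log G$ and is stable under $D$. So $\rho(\mathfrak g)$ is a Lie algebra which contains $\log\alpha$ and is stable under bracketing with $X$.

The Baker--Campbell--Hausdorff theorem \cite[Chapter 3]{R} states that $\log(e^Pe^Q)-P-Q$ is a series of iterated brackets of $P$ and $Q$, of length at least two, with rational coefficients. Take $P=sX$ and $Q=\log\alpha$. Terms containing $Q$ more than $N$ times vanish, so each power of $s$ receives finitely many terms. Hence
$$\log(e^{sX}\alpha)=sX+\rho(Z)\qquad\text{for some } Z\in\mathfrak g[[s]]\ .$$
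By (c), $\Omega_{\sha}=D^{-1}Z$, which is primitive by (b). This proves theorem \ref{thmOmega}. \qed

\section{The solution of weight zero}\label{sectZero}

In our notation, Brown's element of weight zero \cite[\S14.1]{B} is
$$\psi_0^{(d)}=\binom{d+1}{2}^{-1}\sum_{k=0}^{d}(d-k)\,\beta_{0,k}\,\alpha_{k,d}\ .$$
The next result is stated without proof in \cite[Theorem 14.2]{B}. Kawamura \cite{Ka} deduced it from flexion theory. It also follows quickly from the two group-like elements above.

\begin{thm}
The element $\psi_0$ belongs to $\pdmr$.
\end{thm}

\begin{proof}
Let $G_t$ be obtained from $G$ by replacing each $e_i$ with $te_i$. It is group-like for $\Delta_{\sha}$, and $\rho(G_t)_{k,d}=t^{d-k}\alpha_{k,d}$. By (c), $(\psi_0)_{\sha}$ is a rescaling of the value of $G_t^{-1}\frac{d}{dt}G_t$ at $t=1$. This gives the shuffle equations.

For the stuffle equations, put $E=1-A(t)$. Let $L$ and $R$ be left and right multiplication by $E$, which commute and are nilpotent. Conjugation by $A$ is the unipotent operator $C=(1-L)(1-R)^{-1}$, and the element (\ref{rightlog}) is $z=(1-R)^{-1}E'$. For a new variable $\tau$,
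\begin{align*}
\big(1+\tau(C-1)\big)^{-1}z&=\big(1-\tau L-(1-\tau)R\big)^{-1}E'\\
&=\sum_{p,q\geq0}\binom{p+q}{p}\tau^p(1-\tau)^q\,E^pE'E^q\ .
\end{align*}
The left-hand side is a polynomial in $C$ applied to $z$, so it is $\Delta_*$-primitive by (a). Integrating against $2\tau\,d\tau$ over $[0,1]$ gives the primitive element
$$\sum_{p,q\geq0}\frac{2(p+1)}{(p+q+1)(p+q+2)}\,E^pE'E^q\ .$$
Multiply it by $(x_k-t)^2/x_k$, set $t=x_k$, and sum over $k$. The result is primitive and invariant under permutations of the pairs $(e_i,x_i)$. Its coefficient of $e_1\cdots e_d$ is
$$\binom{d+1}{2}^{-1}\sum_{k=1}^dk\,\frac{\beta_{1,k}\,\alpha_{k,d}}{x_k}=-\binom{d+1}{2}^{-1}\sum_{k=0}^dk\,\beta_{0,k}\,\alpha_{k,d}\ .$$
This equals $\psi_0^{(d)}$ because $(\beta\alpha)_{0,d}=0$. By (c), the element is $(\psi_0)_*$.
\end{proof}

\end{document}
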